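# Sharp Thresholds for Linear Programming Decoding in Noisy Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear program (LP) with slack variables that Malioutov and Malyutov proposed for noisy group testing. It is a standard benchmark in simulations, but the number of tests that it needs has been unknown. We determine this number, including the leading constant, when there are $k=n^{\theta+o(1)}$ defective items among $n$, for every $\theta\in(0,1)$ and for both standard random designs. The result follows from a sharp threshold for decoders that minimize a sum of convex Lipschitz losses, one per test. That threshold holds for any noise channel with finitely many outputs, and we also find its counterpart for approximate recovery. Under binary noise we then show that no loss improves on the hinge loss of the LP, once linear terms are tuned. The tuned program needs strictly fewer tests than any decoder that thresholds a weighted count of each item's outcomes.

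**Keywords:** Group testing, linear programming, convex relaxation, exact recovery, large deviations.

## 1 Introduction

### 1.1 Introduction

This paper concerns convex decoding in *noisy nonadaptive group testing*. Among $n$ items there is an unknown set $S$ of $k$ defective ones, with indicator $x\in\{0,1\}^n$. The rows $X_t$ of a matrix $X\in\{0,1\}^{T\times n}$ describe $T$ pooled tests, and test $t$ contains $m_t=\langle X_t,x\rangle$ defective items. Given $X$, we observe independent outcomes $y_t\sim W(\cdot\mid m_t)$ in a finite set $\mathcal Y$. The goal is to recover $x$.

The main example is the *binary noise model*
$$
\mathcal Y=\{0,1\},\qquad W(1\mid 0)=p,\qquad W(0\mid m)=q\quad(m\ge1),
$$
where $p,q>0$ and $p+q<1$. The noise is *symmetric* if $p=q=\rho$.

Malioutov and Malyutov (2012) proposed to decode this model by an LP with one slack variable per test. Eliminating the slack variables gives
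$$
\min_{z\in[0,1]^n}\ \sum_{j}z_j+\zeta_1\sum_{t:y_t=1}\big(1-\langle X_t,z\rangle\big)_+ +\zeta_0\sum_{t:y_t=0}\langle X_t,z\rangle . \tag{1}
$$
The original version has $\zeta_0=\zeta_1$. The monograph of Aldridge, Johnson and Scarlett (2019, Section 3.2) records that no theoretical results are known for this program. Scarlett and Johnson (2020) likewise list it among the heuristics without guarantees.

We treat (1) as one instance of a *convex decoder*, by which we mean a minimizer over $[0,1]^n$ of
$$
\Phi(z)=\sum_{t=1}^T\ell_{y_t}\big(\langle X_t,z\rangle\big)+\lambda_n\Delta\sum_{j=1}^n z_j . \tag{2}
$$
Here each $\ell_y$ is a fixed convex $B$-Lipschitz function, $\Delta$ is the nominal number of tests per item, and $\lambda_n\to\lambda\in\mathbb R$. We write $\mathrm{LP}(\gamma,\lambda)$ for the choice $\ell_1(v)=(1-v)_+$, $\ell_0(v)=\gamma v$. Program (1) is the case $\gamma=\zeta_0/\zeta_1$, $\lambda_n=1/(\zeta_1\Delta)$.

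### 1.2 Notation

Limits are taken as $n\to\infty$, and w.h.p. means with probability tending to one. We fix $\theta\in(0,1)$ and $c,\nu>0$, and suppose that
$$
k=n^{\theta+o(1)},\qquad T\sim c\,k\ln n,\qquad \Delta\sim\nu T/k .
$$
Thus $\Delta\sim d\ln n$, where $d=\nu c$.

Each item $j$ independently draws $D_j$ tests uniformly with replacement and joins the set $N_j$ of tests drawn. We consider two designs, each with its own function $G$.

- **Bernoulli design:** $D_j$ is Poisson with mean $\Delta$, and $G(v)=v-1$. The entries of $X$ are then i.i.d. with mean $1-e^{-\Delta/T}\sim\nu/k$.
- **Near-constant design:** $D_j=\Delta$ is an integer, and $G(v)=\ln v$.

We put $\pi_m=e^{-\nu}\nu^m/m!$ and write $Pf$ for the integral of $f$ under a measure $P$.

### 1.3 Summary of Our Results

Theorem 1 shows that exact recovery by (2) has a sharp threshold at $T=c^*k\ln n$, where
$$
c^*=\frac1\nu\max\left\{\frac{\theta}{E_{\rm fn}},\ \frac1{E_{\rm fp}},\ \frac{1-\theta}{E_{\rm bulk}}\right\}.
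$$
The first exponent governs the loss of one defective item, and the second the inclusion of one nondefective item. The third is caused by the relaxation. It governs the possibility of moving mass from all the defective items and spreading it thinly over many others. Theorem 2 shows that this third term alone is the threshold for approximate recovery.

For the LP, each exponent is the maximum of an explicit concave function of one variable (Corollary 3). For instance, with $\nu=\ln2$ and symmetric noise, the original LP succeeds with $O(k\ln n)$ tests if and only if $\rho<1/3$ (Corollary 4).

Theorem 5 shows that under binary noise every convex decoder is matched by an LP with one additional linear term. For the near-constant design that term is unnecessary. Theorem 6 gives a lower bound for all convex decoders, and an explicit tuning of the LP that attains it under a condition that is easy to check.

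### 1.4 Some Related Literature

The guarantee sketched by Malioutov and Malyutov (2012) requires disjunct matrices, which need far more than $k\ln n$ tests. The closest earlier work is that of Chan, Jaggi, Saligrama and Agnihotri (2014). They proved that $O(k\ln n)$ tests suffice for a related program, which uses the negative tests and a cardinality constraint. Their bounds do not identify a threshold. Without noise, Aldridge (2017) showed that LP decoding achieves at least the rate of the definite defectives (DD) algorithm.

Other efficient decoders with guarantees include noisy column matching (Chan et al., 2014), separate decoding of items (Scarlett and Cevher, 2018), and noisy DD (Scarlett and Johnson, 2020; Gebhard et al., 2022). The first two essentially threshold a weighted count of each item's outcomes, which is (2) with affine losses.

Chen and Scarlett (2024) found the information-theoretic thresholds of both designs under symmetric noise. Coja-Oghlan et al. (2024) attained the near-constant threshold efficiently, using a spatially coupled design and a different type of decoder. Our exponents $E_{\rm fn}$ and $E_{\rm fp}$ are analogues of the single-item error exponents in those papers.

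Two ingredients of our proofs are familiar. Certifying optimality by a subgradient is the dual witness method of Feldman et al. (2007) and Wainwright (2009). The observation that few of an item's tests meet a small exceptional set also underlies the clean-up step of Coja-Oghlan et al. (2021). The question of the best convex procedure was studied for linear regression by Celentano and Montanari (2022).

## 2 Main Results

### 2.1 Assumption

Only the values of $\ell_y$ on $[0,\infty)$ matter. We extend each loss affinely to the negative axis, with no kink at $0$. On $\Omega=\mathcal Y\times\{0,1,2,\dots\}$, define the negated one-sided derivatives
$$
s^-(y,m)=-\ell_y'(m+),\qquad s^+(y,m)=-\ell_y'(m-).
$$
Convexity gives
$$
s^+(y,m+1)\le s^-(y,m)\le s^+(y,m). \tag{3}
$$
Let $\mathcal S$ be the set of functions $s$ on $\Omega$ with $s^-\le s\le s^+$. Define
$$
P_0(y,m)=\pi_mW(y\mid m),\qquad P_1(y,m)=\frac m\nu P_0(y,m).
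$$
These are the limiting laws of $(y_t,m_t)$ for a test containing a given nondefective item and a given defective item, respectively.

For a probability measure $P$ and a bounded function $f$, put
$$
I(P,f,a)=\sup_{u\ge0}\big\{ua-G(Pe^{uf})\big\},\qquad M(P,f)=\lim_{u\to\infty}\frac{G(Pe^{uf})}{u}.
$$
For the near-constant design, $M(P,f)$ is the essential supremum of $f$. For the Bernoulli design, it is $+\infty$ if $P(f>0)>0$ and $0$ otherwise.

As a function of $a$, the quantity $I(P,f,a)$ is convex, nondecreasing and lower semicontinuous, and hence left-continuous. It is positive exactly when $a>Pf$. It is finite and continuous for $a<M(P,f)$, and infinite for $a>M(P,f)$.

Our converse statements use the following condition.

**Assumption A.** $\lambda\ne M(P_0,s^-)$ and $\lambda\ne-M(P_1,-s^+)$.

This excludes at most two values of $\lambda$. Remark 3 in Appendix C shows that in the binary noise model the excluded decoders fail in any case.

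### 2.2 Results for General Convex Decoders

Define
$$
E_{\rm fn}=I(P_1,-s^+,-\lambda),\qquad E_{\rm fp}=I(P_0,s^-,\lambda),
$$
$$
E_{\rm bulk}=\sup\big\{I(P_0,s,\lambda):\ s\in\mathcal S,\ P_1s>\lambda\big\}.
$$
With the conventions $\sup\emptyset=0$, $1/0=\infty$ and $1/\infty=0$, set
$$
c_{\rm bulk}=\frac{1-\theta}{\nu E_{\rm bulk}},\qquad 
c^*=\max\left\{\frac{\theta}{\nu E_{\rm fn}},\ \frac1{\nu E_{\rm fp}},\ c_{\rm bulk}\right\}.
$$

**Theorem 1.** *Consider either design, any channel $W$ and any convex decoder.*

*(a) If $c>c^*$, then w.h.p. $x$ is the unique minimizer of $\Phi$.*

*(b) If Assumption A holds and $c<c^*$, then w.h.p. $x$ is not a minimizer.*

*(c) Suppose that Assumption A holds, that $c_{\rm bulk}<c<c^*$, and that each $\ell_y$ is affine between consecutive integers. Then w.h.p. there is an item $j$ such that every minimizer $\hat z$ has $\hat z_j=1-x_j$.*

**Theorem 2.** *In the same setting, the following hold.*

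*(a) If $c>c_{\rm bulk}$, there is $\eta>0$ such that w.h.p. all minimizers agree with $x$ outside a common set of at most $kn^{-\eta}$ items.*

*(b) If Assumption A holds, $P_1s^+\ne\lambda$ and $c<c_{\rm bulk}$, there is $\tau>0$ such that w.h.p. every minimizer satisfies $\|\hat z-x\|_1>\tau k$.*

**Remark 1.** Theorem 1(c) applies to the LP. In that range of $c$ some coordinate is both integral and wrong, so rounding cannot repair the solution.

**Remark 2.** The channel may depend on $m$ in any way. The theorems therefore also cover dilution noise, threshold group testing and quantized counts.

### 2.3 Results for the LP Decoder

For the rest of this section we work in the binary noise model. Let $\omega=q+(1-p-q)\pi_0$ be the limiting fraction of negative tests.

**Corollary 3.** *Let $\gamma>0$ and $-\gamma<\lambda<(1-q)\pi_0-\gamma q$. Then $\mathrm{LP}(\gamma,\lambda)$ satisfies Assumption A, and*
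$$
E_{\rm fn}=\sup_{u\ge0}\Big\{-u\lambda-G\big(1+q(e^{\gamma u}-1)+(1-q)\pi_0(e^{-u}-1)\big)\Big\},
$$
$$
E_{\rm fp}=\Gamma(0),\qquad E_{\rm bulk}=\Gamma(\sigma_0),\qquad \sigma_0=\frac{(\lambda+\gamma q)_+}{(1-q)\pi_0},
$$
*where*
$$
\Gamma(\sigma)=\sup_{u\ge0}\Big\{u\lambda-G\big(1+\omega(e^{-\gamma u}-1)+p\pi_0(e^u-1)+(1-q)\pi_1(e^{\sigma u}-1)\big)\Big\}.
$$

**Corollary 4.** *Consider symmetric noise and program (1) with a fixed weight $\zeta_0=\zeta_1>0$. Its threshold $c^*$ does not depend on this weight. For either design, $c^*<\infty$ if and only if*
$$
1/\rho>\max\big\{1+e^\nu,\ 3+(\nu-1)e^\nu\big\}. \tag{4}
$$
*When (4) holds, the Bernoulli design has*
$$
E_{\rm fn}=\Big(\sqrt{(1-\rho)e^{-\nu}}-\sqrt\rho\Big)^2,\qquad 
E_{\rm fp}=\Big(\sqrt\omega-\sqrt{\rho e^{-\nu}}\Big)^2 .
$$

The right side of (4) tends to $2$ as $\nu\to0$. So every noise level $\rho<1/2$ can be handled, but high noise requires small pools.

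### 2.4 Results on the Best Convex Decoder

**Theorem 5.** *For every convex decoder there is one with the same $\lambda$ and with losses*
$$
\ell_0(v)=\gamma v,\qquad \ell_1(v)=\zeta(1-v)_+-\beta v\qquad(\zeta\ge0,\ \ \gamma,\beta\in\mathbb R), \tag{5}
$$
*for which each of $E_{\rm fn}$, $E_{\rm fp}$ and $E_{\rm bulk}$ is at least as large. For the near-constant design we may take $\beta=0$, after changing $\gamma$ and $\lambda$.*

The next result needs a definition. Let $R_0\neq R_1$ be strictly positive probability vectors on a finite set. Put $L=\ln(R_1/R_0)$ and
$$
\psi(u)=G(R_0e^{uL}),\qquad J_0(u)=u\psi'(u)-\psi(u),\qquad J_1(u)=(u-1)\psi'(u)-\psi(u).
$$
The function $\psi$ is strictly convex and vanishes at $0$ and $1$. On $[0,1]$, therefore, $J_0$ increases from $0$ and $J_1$ decreases to $0$. Let $u_*\in(0,1)$ solve $J_1=\theta J_0$, and set $J(R_0,R_1)=J_0(u_*)$.

Fix the design and $\nu,\theta,p,q$. Let $c_{\rm cvx}$ be the infimum of $c^*$ over all convex decoders, and $c_{\rm lin}$ the infimum over those with affine losses.

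**Theorem 6.** *(a) We have $c_{\rm cvx}<c_{\rm lin}$.*

*(b) Compute $J$, $\psi$ and $u_*$ from*
$$
R_0=\big(\omega,\ p\pi_0,\ (1-q)(1-\pi_0)\big),\qquad R_1=\big(q,\ (1-q)\pi_0,\ (1-q)(1-\pi_0)\big).
$$
*Then $c_{\rm cvx}\ge1/(\nu J)$. Put*
$$
\gamma_*=\frac{\ln(\omega/q)}{\ln((1-q)/p)},\qquad \lambda_*=\frac{\psi'(u_*)}{\ln((1-q)/p)} .
$$
*If $\mathrm{LP}(\gamma_*,\lambda_*)$ has $E_{\rm bulk}\ge(1-\theta)J$, then its threshold is $c^*=c_{\rm cvx}=1/(\nu J)$.*

Multiplying $\Phi$ by a positive constant leaves the exponents unchanged. Theorems 5 and 6(a) therefore show that $c_{\rm cvx}$ is the infimum over (5) with $\zeta=1$. For the near-constant design it is the infimum over $\mathrm{LP}(\gamma,\lambda)$ with real $\gamma$ and $\lambda$.

## 3 Proof Ideas

### 3.1 General Ideas

For $g\in\mathbb R^T$, call $Z_j(g)=\sum_{t\in N_j}g_t$ the *score* of item $j$. A point $\hat z\in[0,1]^n$ minimizes $\Phi$ exactly when there are multipliers $g_t\in-\partial\ell_{y_t}(\langle X_t,\hat z\rangle)$ such that
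$$
Z_j(g)\ge\lambda_n\Delta\ \text{ if }\hat z_j>0,\qquad Z_j(g)\le\lambda_n\Delta\ \text{ if }\hat z_j<1. \tag{6}
$$
Convexity thus reduces recovery to the behaviour of the losses near the truth. The Lipschitz property replaces the losses by a linear process indexed by the cube $[-B,B]^T$.

### 3.2 Theorems 1 and 2

Above $c_{\rm bulk}$, a single choice $g_t=s(y_t,m_t)$ satisfies (6) at $x$, with a margin of order $\Delta$, for all but $kn^{-\eta}$ items. Each item has only a bounded number of tests that contain another exceptional item. The margin absorbs these tests, and the program separates into one-item problems. Those problems give $E_{\rm fn}$ and $E_{\rm fp}$.

Below $c_{\rm bulk}$ we must exclude every multiplier vector, including those that depend on the whole matrix. Any fixed vector that suits the defective items gives too large a score to more than $k$ nondefective items, except with probability $\exp(-kn^{\eta}/8)$. The cube has a net of size $\exp(O(k\ln n))$, so the conclusion holds for all such vectors at once.

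### 3.3 Theorems 5 and 6

By (3), the multiplier of a test can only decrease with $m$. For a negative test the likelihood ratio moves in the opposite direction, so a constant slope is best. For a positive test the slopes beyond the first unit can be averaged, which leaves a hinge. The one-item problems then become tests between two laws on three letters, to which a Neyman–Pearson argument applies.

## 4 A Numerical Illustration

Take the Bernoulli design with $\nu=\ln2$, $\theta=1/2$ and $\rho=0.05$. The table gives rounded values of the asymptotic formulas, and no proof relies on it.

| Decoder | $E_{\rm fn}$ | $E_{\rm fp}$ | $E_{\rm bulk}$ | $T/(k\ln n)$ |
|---|---|---|---|---|
| Best affine losses | 0.102 | 0.204 | 0.204 | 7.1 |
| Noisy DD (bound of Scarlett and Johnson) | | | | 6.0 |
| Original LP | 0.217 | 0.301 | 0.249 | 4.8 |
| $\mathrm{LP}(\gamma_*,\lambda_*)$, with $\gamma_*\approx0.78$ and $\lambda_*\approx0.06$ | 0.181 | 0.362 | 0.229 | 4.0 |
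| Optimal decoder (Chen and Scarlett) | | | | 3.7 |

The condition in Theorem 6(b) holds here, so the tuned LP is the best convex decoder. It needs about 8% more tests than the optimal decoder on the same design.

All three terms of $c^*$ matter as $\theta$ varies. For the original LP with these values of $\nu$ and $\rho$, the bulk term is largest for $\theta$ below about $0.17$. The term with $E_{\rm fn}$ is largest above about $0.72$, and the term with $E_{\rm fp}$ is largest in between.

## 5 Discussion

We have found the number of tests at which the noisy LP, and more generally program (2), returns the true set. If $k$ is known, one can impose $\sum_jz_j=k$. The penalty is then constant on the feasible set, so Theorem 1(a) gives recovery for $c>\inf_\lambda c^*$ without tuning $\lambda$.

The converse statements have two limits. First, below $c_{\rm bulk}$ we prove that every minimizer is far from $x$, but we do not exclude that it can be rounded to $x$. Second, Theorem 5 concerns programs of the form (2) with Lipschitz losses. It does not cover lifted relaxations or nonconvex decoders, and the spatially coupled scheme mentioned above is not among the competitors. The threshold for rounding below $c_{\rm bulk}$ remains open.

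## Appendix A: Lemmas on the Design

Write $y_t=\varphi(m_t,U_t)$, where the $U_t$ are i.i.d. uniform variables independent of $X$ and $\varphi(m,U_t)\sim W(\cdot\mid m)$. Put
$$
w_t(m)=(\varphi(m,U_t),m),\qquad w_t=w_t(m_t),\qquad w_t^+=w_t(m_t+1).
$$
For a function $f$ on $\Omega$, the score $Z_j(f)$ is taken with $g_t=f(w_t)$.

We use the following bound several times. If a random set $A$ of tests is independent of $N_j$, then
$$
\Pr\big(|A|\le Tn^{-\eta},\ |N_j\cap A|\ge r\big)\le E\tbinom{D_j}{r}\,n^{-\eta r}\le(\Delta n^{-\eta})^r\le n^{-3}. \tag{7}
$$
The last step holds for any fixed integer $r\ge4/\eta$ and large $n$.

**Lemma 7.** *Let $g=g^{(n)}\in\mathbb R^T$ be deterministic and uniformly bounded, with empirical distributions converging weakly to $\mu$. Write $I_\mu(a)=I(\mu,\mathrm{id},a)$. For $a<a'$,*
$$
\limsup\frac{\ln\Pr(Z_j(g)\ge a\Delta)}\Delta\le-I_\mu(a),\qquad 
\liminf\frac{\ln\Pr(Z_j(g)>a\Delta)}\Delta\ge-I_\mu(a').
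$$
*The same holds along subsequences.*

*Proof.* Let $Z'$ be the sum of $g_t$ over the $D_j$ draws, counted with multiplicity. Then
$$
\Delta^{-1}\ln Ee^{uZ'}=G\Big(T^{-1}\sum_te^{ug_t}\Big)\longrightarrow\Lambda(u):=G\Big(\int e^{uv}\,\mu(dv)\Big).
$$
The limit is finite and differentiable on $\mathbb R$. Under these conditions the Gärtner–Ellis theorem gives a large deviation principle for $Z'/\Delta$, with speed $\Delta$ and rate the Legendre transform $\Lambda^*$ (Dembo and Zeitouni, 1998, Theorem 2.3.6). Since $\inf_{v\ge a}\Lambda^*(v)=I_\mu(a)$, both bounds hold for $Z'$.

For any $\epsilon,K>0$, the probability of at least $\epsilon\Delta$ repeated draws is at most
$$
\Pr(D_j>K\Delta)+2^{K\Delta}(K\Delta/T)^{\epsilon\Delta}.
$$
As $K$ is arbitrary, this probability decays faster than every exponential in $\Delta$. Hence $Z_j(g)/\Delta$ satisfies the same large deviation principle. ∎

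Lemma 7 applies to every sequence. Its bounds are therefore uniform over any family of vectors whose empirical distributions converge uniformly.

**Lemma 8.** *There are constants $C,R$ and a sequence $\epsilon_n\to0$ such that the following event $\mathcal G$ holds w.h.p.*

*(i) $|N_j|\le C\Delta$ for all $j$.*

*(ii) $|N_i\cap N_j|\le R$ for all $i\ne j$.*

*(iii) The empirical law $\hat P$ of $(w_t)$ satisfies $\sum_{y,m}(1+m)\,|\hat P(y,m)-P_0(y,m)|\le\epsilon_n$.*

*(iv) The empirical law of $(w_t^+)$ is within $\epsilon_n$ of $P_1$ in total variation.*

*Proof.* The Poisson tail bound gives $\Pr(D_j>C\Delta)\le n^{-2}$ for large $C$, which proves (i). Part (ii) follows from (i) and (7), with $A=N_i$ and $\eta=\theta/2$.

Each $m_t$ is binomial with $k$ trials and mean tending to $\nu$. Hence $E\hat P(y,m)\to P_0(y,m)$ and $T^{-1}E\sum_tm_t\to\nu$. Resampling one defective column changes only the tests in its old and new versions, and resampling $U_t$ changes one test. By the Efron–Stein inequality, $\hat P(y,m)$ and $T^{-1}\sum_tm_t$ therefore have variance $O((k\Delta^2+T)/T^2)=o(1)$. Scheffé's lemma gives (iii). The proof of (iv) is the same. ∎

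**Lemma 9.** *Let $f$ be a bounded function on $\Omega$, and let $a\in\mathbb R$.*

*(a) If $\kappa<I(P_0,f,a)$, then w.h.p. at most $n^{1-d\kappa}$ items $j\notin S$ have $Z_j(f)\ge a\Delta$.*

*(b) If $\kappa<I(P_1,-f,-a)$, then w.h.p. at most $n^{\theta-d\kappa}$ items $i\in S$ have $Z_i(f)\le a\Delta$.*

*(c) If $dI(P_0,f,a)<1$ and $a\ne M(P_0,f)$, there is $\delta>0$ such that w.h.p. some $j\notin S$ has $Z_j(f)>(a+\delta)\Delta$.*

*(d) If $dI(P_1,-f,-a)<\theta$ and $a\ne-M(P_1,-f)$, there is $\delta>0$ such that w.h.p. some $i\in S$ has $Z_i(f)<(a-\delta)\Delta$.*

*Proof.* *Parts (a) and (c).* The nondefective columns are i.i.d. and independent of $(w_t)$. Condition on a value of $(w_t)$ satisfying (iii). Part (a) follows from Lemma 7 and Markov's inequality.

In (c), the rate is finite, so $a<M(P_0,f)$. By continuity, $dI(P_0,f,a+2\delta)<1-\eta$ for some $\delta,\eta>0$. By Lemma 7, each of the $n-k$ independent scores exceeds $(a+\delta)\Delta$ with probability at least $n^{-1+\eta}$. This proves (c).

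*Part (b).* For $i\in S$ put $w^i_t=w_t(m_t-X_{ti}+1)$. This sequence is independent of $N_i$. It equals $w_t$ for $t\in N_i$ and $w_t^+$ otherwise. On $\mathcal G$, its empirical law is thus within $\epsilon_n+C\Delta/T$ of $P_1$.

Condition on any value of $(w_t^i)$ with this last property, and apply Lemma 7 to $-f$. For $\kappa<\kappa'<I(P_1,-f,-a)$ and large $n$, we get
$$
\Pr\big(\mathcal G,\ Z_i(f)\le a\Delta\big)\le e^{-\kappa'\Delta}.
$$
Now sum over $i$ and use Markov's inequality.

*Part (d).* As in (c), choose $\delta,\eta>0$ with $dI(P_1,-f,-a+3\delta)<\theta-2\eta$. Fix $S'\subset S$ of size $\lfloor kn^{-\eta}\rfloor$ and put
$$
w_t'=w_t\Big(1+\sum_{i\in S\setminus S'}X_{ti}\Big),\qquad Z_i'=\sum_{t\in N_i}f(w_t')\quad(i\in S').
$$
On $\mathcal G$ we have $w_t'=w_t^+$ for all but $o(T)$ tests, so the empirical law of $(w'_t)$ tends to $P_1$. Given such a sequence $(w_t')$, the $Z_i'$ are independent. Each is below $(a-2\delta)\Delta$ with probability at least $n^{-\theta+2\eta}$, so w.h.p. one of them is.

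Apply (7) to $N_i$ and $A=\bigcup_{i'\in S'\setminus\{i\}}N_{i'}$, which has size at most $Tn^{-\eta/2}$ on $\mathcal G$. It shows that w.h.p. every $i\in S'$ has $O(1)$ tests containing another member of $S'$. On its remaining tests $w'_t=w_t$. Hence $Z_i(f)=Z_i'+O(1)$ uniformly over $S'$, and (d) follows. ∎

## Appendix B: Proof of Theorem 2

### B.1 Proof of part (a)

Since $c>c_{\rm bulk}$ and $I$ is left-continuous, we can choose $s\in\mathcal S$ and $\delta>0$ with
$$
P_1s>\lambda+3\delta,\qquad dI(P_0,s,\lambda-3\delta)>1-\theta .
$$
Define the exceptional sets
$$
\mathcal E(r)=\{i\in S:Z_i(s)\le(\lambda+r)\Delta\}\cup\{j\notin S:Z_j(s)\ge(\lambda-r)\Delta\},
$$
and let $\mathcal E=\mathcal E(\delta)$. By Lemma 9(a) and (b), there is $\eta>0$ such that $|\mathcal E(3\delta)|\le kn^{-\eta}$ w.h.p.

**Lemma 10.** *There is a constant $R'$ such that w.h.p., for every item $j$, at most $R'$ tests in $N_j$ contain an item of $\mathcal E\setminus\{j\}$.*

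*Proof.* Delete column $j$, and recompute the counts, outcomes and scores using the same variables $U_t$. Let $\mathcal E^j$ be the resulting exceptional set with $r=2\delta$. Then $A_j=\bigcup_{i\in\mathcal E^j}N_i$ is independent of $N_j$.

The deletion affects only the tests in $N_j$. On $\mathcal G$ it therefore changes every other score by at most $2BR$. For large $n$ this gives
$$
\mathcal E\setminus\{j\}\subset\mathcal E^j\subset\mathcal E(3\delta).
$$
Thus w.h.p. $|A_j|\le C\Delta kn^{-\eta}\le Tn^{-\eta/2}$ for all $j$. Apply (7) and take a union bound over $j$. ∎

Let $\hat z$ be a minimizer, and let $z'$ agree with $\hat z$ on $\mathcal E$ and with $x$ elsewhere. If test $t$ contains no item of $\mathcal E$, then $\langle X_t,z'\rangle=m_t$, and we put $g_t=s(w_t)\in-\partial\ell_{y_t}(m_t)$. For the other tests choose any $g_t\in-\partial\ell_{y_t}(\langle X_t,z'\rangle)$.

By Lemma 10, $|Z_j(g)-Z_j(s)|\le2BR'$ for $j\notin\mathcal E$. For large $n$, the subgradient inequality and the definition of $\mathcal E$ give
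$$
0\ge\Phi(\hat z)-\Phi(z')\ge\sum_{j\notin\mathcal E}\big(\lambda_n\Delta-Z_j(g)\big)(\hat z_j-x_j)\ge\frac{\delta\Delta}2\sum_{j\notin\mathcal E}|\hat z_j-x_j| .
$$
Hence $\hat z=x$ outside $\mathcal E$. ∎

### B.2 Proof of part (b)

Assume the hypotheses of Theorem 2(b). We first deal with the boundary of the set that defines $E_{\rm bulk}$.

**Lemma 11.** *If $s\in\mathcal S$ and $P_1s\ge\lambda$, then $I(P_0,s,\lambda)\le E_{\rm bulk}$ and $\lambda<M(P_0,s)$.*

*Proof.* We have $P_1s^+\ge P_1s\ge\lambda$, so $P_1s^+>\lambda$ by hypothesis. For $\epsilon\in(0,1)$, the function $s_\epsilon=(1-\epsilon)s+\epsilon s^+$ is therefore admissible in the definition of $E_{\rm bulk}$. Thus $u\lambda-G(P_0e^{us_\epsilon})\le E_{\rm bulk}$ for every $u\ge0$. Letting $\epsilon\to0$ proves the first claim.

Since $P_1\ll P_0$, we have $M(P_0,s)\ge P_1s\ge\lambda$. Suppose that $M(P_0,s)=\lambda$. We show that $M(P_0,s^-)=\lambda$, which contradicts Assumption A.

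For the Bernoulli design, $\lambda=0$ and $s^-\le s\le0$ almost surely under $P_0$. So $M(P_0,s^-)=0=\lambda$.

For the near-constant design, $s\le\lambda$ almost surely under $P_0$, and $s=\lambda$ almost surely under $P_1$. As $\mathcal Y$ is finite, some $y$ has positive probability at two counts $m<m'$. By (3),
$$
\lambda=s(y,m')\le s^-(y,m)\le s(y,m)\le\lambda .
$$
Together with $s^-\le s$, this gives $M(P_0,s^-)=\lambda$. ∎

For $g\in[-B,B]^T$ define
$$
V(g)=\frac1T\sum_t\operatorname{dist}\big(g_t,[s^-(w_t),s^+(w_t)]\big)+\Big(\lambda-\frac1{\nu T}\sum_tm_tg_t\Big)_+ .
$$
This quantity depends on the data only through $(w_t)$. Fix $\kappa$ with $dE_{\rm bulk}<\kappa<1-\theta$.

**Step 1: One fixed vector.** We claim that there is $\epsilon_0>0$ with the following property. For all large $n$, every sequence $(w_t)$ satisfying (iii), and every fixed $g$ with $V(g)\le\epsilon_0$, an independent column satisfies
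$$
\Pr\big(Z_j(g)>(\lambda+\epsilon_0)\Delta\big)\ge n^{-\kappa}. \tag{8}
$$

If the claim fails, there are counterexamples with $n\to\infty$ and $\epsilon_0\to0$. Pass to a subsequence along which the empirical law of $g$ converges to some $\mu$. By a diagonal argument we may also assume that, for each $w\in\Omega$ with $P_0(w)>0$, the average of $g_t$ over $\{t:w_t=w\}$ converges to some $s(w)$. Put $s=s^-$ at the other points of $\Omega$.

Since $V(g)\to0$, condition (iii) gives $s\in\mathcal S$ and
$$
P_1s=\lim\frac1{\nu T}\sum_tm_tg_t\ge\lambda .
$$
Jensen's inequality on each set $\{t:w_t=w\}$ gives $\int e^{uv}\mu(dv)\ge P_0e^{us}$. Hence $I_\mu(a)\le I(P_0,s,a)$ for all $a$.

By Lemma 11, $I(P_0,s,\cdot)$ is continuous at $\lambda$, and its value there is at most $E_{\rm bulk}$. So there are $a'>a>\lambda$ with $dI_\mu(a')<\kappa$. Lemma 7 now gives $\Pr(Z_j(g)>a\Delta)\ge n^{-\kappa}$ far along the subsequence. This contradicts the choice of the counterexamples and proves (8).

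**Step 2: All vectors at once.** Let $\epsilon=\epsilon_0/(C+1)$, and condition on $(w_t)$ satisfying (iii). Divide $[-B,B]^T$ into $e^{O(T)}$ cubes of side at most $\epsilon$. From each cube that meets $\{V\le\epsilon_0\}$, select one point of that set.

For a selected point, the number of nondefective items with score above $(\lambda+\epsilon_0)\Delta$ is binomial. By (8) its mean is at least $(n-k)n^{-\kappa}\ge kn^{\eta}$, where $\eta=(1-\theta-\kappa)/2$. It is therefore at most $k$ with probability at most $\exp(-kn^\eta/8)$. Since $T=O(k\ln n)$, a union bound covers all selected points.

On $\mathcal G$, moving within a cube changes each score by at most $C\epsilon\Delta$. We conclude that w.h.p.
$$
\#\{j\notin S:Z_j(g)>(\lambda+\epsilon)\Delta\}>k\qquad\text{for every }g\text{ with }V(g)\le\epsilon_0. \tag{9}
$$

**Step 3: Multipliers near the truth.** Work on the intersection of $\mathcal G$ and (9). Suppose that a minimizer has $\|\hat z-x\|_1\le\tau k$, where $\tau<1$. Put $v_t=\langle X_t,\hat z\rangle$, and let $g$ satisfy (6). We bound the two terms of $V(g)$.

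At most $\tau k$ defective items have $\hat z_i=0$. By (6),
$$
\sum_tm_tg_t=\sum_{i\in S}Z_i(g)\ge k\Delta\big\{\lambda_n-\tau(|\lambda_n|+BC)\big\}.
$$
Since $k\Delta\sim\nu T$, the second term of $V(g)$ is at most $O(\tau)+o(1)$.

For the first term, choose $m_0$ with $2BP_0(m>m_0)\le\epsilon_0/4$. The one-sided derivatives of a convex function tend to $\ell'(m+)$ from the right of $m$ and to $\ell'(m-)$ from the left. Hence there is a constant $r>0$ such that the distance in $V(g)$ is at most $\epsilon_0/4$ whenever $m_t\le m_0$ and $|v_t-m_t|\le r$. Moreover,
$$
\sum_t|v_t-m_t|\le C\Delta\|\hat z-x\|_1\le2C\nu\tau T .
$$
By Markov's inequality, the first term of $V(g)$ is at most $\epsilon_0/2+4BC\nu\tau/r+o(1)$.

For a small enough constant $\tau$ and large $n$, we obtain $V(g)\le\epsilon_0$. By (9) and (6), more than $k$ nondefective items then have $\hat z_j=1$. This contradicts $\|\hat z-x\|_1\le\tau k$. ∎

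## Appendix C: Proofs of Theorem 1 and Corollaries 3 and 4

### C.1 Proof of Theorem 1

Suppose first that $c>c_{\rm bulk}$. Let $\hat z$ be any minimizer, and let $g$ satisfy (6). By Section B.1, w.h.p. the following holds for every item $j$:
$$
\langle X_t,\hat z\rangle=m_t+\hat z_j-x_j\qquad\text{for all but at most }R'\text{ tests }t\in N_j. \tag{10}
$$

*Part (a).* If $j\notin S$ and $\hat z_j>0$, then $g_t\le s^-(w_t)$ on the tests where (10) holds. If $i\in S$ and $\hat z_i<1$, then $g_t\ge s^+(w_t)$ on those tests. In these two cases (6) gives, respectively,
$$
Z_j(s^-)\ge\lambda_n\Delta-2BR',\qquad Z_i(s^+)\le\lambda_n\Delta+2BR'. \tag{11}
$$
Since $c>c^*$, left-continuity provides $\delta>0$ with
$$
dI(P_0,s^-,\lambda-\delta)>1,\qquad dI(P_1,-s^+,-\lambda-\delta)>\theta .
$$
By Lemma 9(a) and (b), w.h.p. no $j\notin S$ satisfies the first inequality in (11), and no $i\in S$ satisfies the second. Thus $\hat z=x$.

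*Part (b).* If $dE_{\rm fp}<1$, Lemma 9(c) gives w.h.p. an item $j\notin S$ with $Z_j(s^-)>(\lambda+\delta)\Delta$. The derivative of $\Phi$ at $x$ in the feasible direction $e_j$ is then $\lambda_n\Delta-Z_j(s^-)<0$.

If $dE_{\rm fn}<\theta$, Lemma 9(d) gives w.h.p. an item $i\in S$ with $Z_i(s^+)<(\lambda-\delta)\Delta$. The derivative in the direction $-e_i$ is then $Z_i(s^+)-\lambda_n\Delta<0$.

In the remaining case $c<c_{\rm bulk}$. Also $E_{\rm fn}>0$, which means that $P_1s^+>\lambda$. So Theorem 2(b) applies.

*Part (c).* Now (10) holds, and one of the first two cases of part (b) occurs. In the first case, suppose that the item $j$ found there has $\hat z_j<1$. On the tests where (10) holds we have $\langle X_t,\hat z\rangle\in[m_t,m_t+1)$. The loss is affine on $[m_t,m_t+1]$, so $g_t\ge s^-(w_t)$. Hence
$$
Z_j(g)\ge Z_j(s^-)-2BR'>\lambda_n\Delta,
$$
which contradicts (6). Therefore $\hat z_j=1$.

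In the second case, $\hat z_i>0$ would give $\langle X_t,\hat z\rangle\in(m_t-1,m_t]$ and $g_t\le s^+(w_t)$ on the tests where (10) holds. This contradicts (6) in the same way, so $\hat z_i=0$. ∎

**Remark 3.** Suppose that $W(y\mid m)>0$ for all $y$ and $m$. If $\lambda=M(P_0,s^-)$, then (3) gives $s^+\le\lambda$ on $\{m\ge1\}$, so $E_{\rm fn}=0$. If $\lambda=-M(P_1,-s^+)$, then (3) gives $s^-\ge\lambda$, so $E_{\rm fp}=0$. The argument based on $E_{\rm fn}$ uses only the second condition of Assumption A, and the one based on $E_{\rm fp}$ uses only the first. Hence Theorem 1(b) holds unless both conditions fail. In that event all losses have the constant slope $-\lambda$, and the minimizers do not depend on the outcomes.

### C.2 Proof of Corollary 3

Under $P_0$, the function $s^-$ equals $-\gamma$ with probability $\omega$, equals $1$ with probability $p\pi_0$, and is $0$ otherwise. Under $P_1$, the function $s^+$ equals $-\gamma$ with probability $q$, equals $1$ with probability $(1-q)\pi_0$, and is $0$ otherwise. This gives $E_{\rm fp}$ and $E_{\rm fn}$. The values excluded by Assumption A are $1$ and $-\gamma$ for the near-constant design, and there are none for the Bernoulli design.

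A function $s\in\mathcal S$ is determined by $\sigma=s(1,1)\in[0,1]$. It satisfies
$$
I(P_0,s,\lambda)=\Gamma(\sigma),\qquad P_1s=(1-q)\pi_0\sigma-\gamma q .
$$
The admissible values of $\sigma$ thus form an interval with infimum $\sigma_0<1$. The function $\Gamma$ is nonincreasing and lower semicontinuous, so its supremum over this interval is $\Gamma(\sigma_0)$. ∎

### C.3 Proof of Corollary 4

Here $\gamma=1$ and $\lambda_n=1/(\zeta_1\Delta)\to0$, so Assumption A holds. Since $\omega>\rho\pi_0$, we always have $E_{\rm fp}>0$.

Next, $E_{\rm fn}>0$ exactly when $(1-\rho)\pi_0>\rho$, that is, when $1/\rho>1+e^\nu$. In that case Corollary 3 applies, with $\sigma_0=\rho/((1-\rho)\pi_0)$. The exponent $\Gamma(\sigma_0)$ is positive exactly when
$$
-\omega+\rho\pi_0+\nu\rho<0,
$$
which rearranges to $1/\rho>3+(\nu-1)e^\nu$. This proves (4).

The two closed forms follow from the identity
$$
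\sup_{u\ge0}\{a(1-e^{-u})-b(e^u-1)\}=(\sqrt a-\sqrt b)^2\qquad(a\ge b>0).\qquad\blacksquare
$$

## Appendix D: Proofs of Theorems 5 and 6

### D.1 Proof of Theorem 5

Put $a_m=s^-(0,m)$ and $b_m=s^-(1,m)$. Both sequences are nonincreasing. Define
$$
\bar a=\sum_{m\ge0}\pi_ma_m,\qquad \bar b=\frac1{1-\pi_0}\sum_{m\ge1}\pi_mb_m .
$$
Take (5) with $\gamma=-\bar a$, $\beta=\bar b$ and $\zeta=b_0-\bar b\ge0$. Tildes will refer to this decoder. Fix $u\ge0$, and let $\phi(v)=e^{uv}$ and $\chi(v)=e^{-uv}$. Since $G$ is increasing, it suffices to compare expectations of $\phi$ and $\chi$.

**Step 1: The exponent $E_{\rm fp}$.** Jensen's inequality and $a_0\ge\bar a$ give
$$
\sum_mP_0(0,m)\phi(a_m)=q\sum_m\pi_m\phi(a_m)+(1-p-q)\pi_0\phi(a_0)\ge\omega\phi(\bar a), \tag{12}
$$
$$
\sum_{m\ge1}\pi_m\phi(b_m)\ge(1-\pi_0)\phi(\bar b). \tag{13}
$$
Both decoders have the value $b_0$ at $(1,0)$. Hence $P_0\phi(s^-)\ge P_0\phi(\tilde s^-)$.

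**Step 2: The exponent $E_{\rm fn}$.** The function $\chi$ is convex and nonincreasing. By (3) and Jensen's inequality,
$$
\begin{aligned}
P_1\chi(s^+)&\ge q\sum_m\pi_m\chi(a_m)+(1-q)\sum_m\pi_m\chi(b_m)\\
&\ge q\chi(\bar a)+(1-q)\big\{\pi_0\chi(b_0)+(1-\pi_0)\chi(\bar b)\big\}=P_1\chi(\tilde s^+).
\end{aligned}
$$

**Step 3: The exponent $E_{\rm bulk}$.** Given $s\in\mathcal S$, we construct $\tilde s\in\tilde{\mathcal S}$ with $P_1\tilde s\ge P_1s$ and $P_0\phi(\tilde s)\le P_0\phi(s)$.

For $m\ge1$ put $r_m=s(1,m)\in[b_m,b_{m-1}]$, and define
$$
\bar r=\sum_{m\ge1}\pi_{m-1}r_m,\qquad \sigma=\max\Big\{\bar b,\ \frac{\bar r-(1-\pi_0)\bar b}{\pi_0}\Big\}.
$$
We have $\sum_{m\ge2}\pi_{m-1}r_m\le(1-\pi_0)\bar b$ and $\bar b\le b_1\le r_1$. Therefore $\bar b\le\sigma\le r_1\le b_0$, and
$$
\tilde s(0,m)=\bar a,\qquad \tilde s(1,0)=b_0,\qquad \tilde s(1,1)=\sigma,\qquad \tilde s(1,m)=\bar b\quad(m\ge2)
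$$
defines an element of $\tilde{\mathcal S}$. The inequalities $s(0,m+1)\le a_m$ and $\bar r\le\pi_0\sigma+(1-\pi_0)\bar b$ show that $P_1\tilde s\ge P_1s$.

We turn to $P_0\phi$. The negative outcomes are handled by (12), since $s(0,m)\ge a_m$, and $s(1,0)=\tilde s(1,0)$. It remains to show that
$$
\sum_{m\ge1}\pi_m\big\{\phi(r_m)-\phi(\tilde s(1,m))\big\}\ge0. \tag{14}
$$
If $\sigma=\bar b$, this follows from (13) and $r_m\ge b_m$.

Otherwise let $\xi_m=r_m-\tilde s(1,m)$. Then $\sum_{m\ge1}\pi_{m-1}\xi_m=0$, $\xi_1\ge0$, and $(\xi_m)_{m\ge2}$ is nonincreasing. So there is $m_0\ge1$ with $\xi_m\ge0$ for $m\le m_0$ and $\xi_m\le0$ for $m>m_0$.

The sequence $h_m=(\nu/m)\,\phi'(\tilde s(1,m))$ is nonincreasing. By the convexity of $\phi$ and the identity $\pi_m=\pi_{m-1}\nu/m$, the left side of (14) is at least
$$
\sum_{m\ge1}\pi_{m-1}\xi_mh_m=\sum_{m\ge1}\pi_{m-1}\xi_m(h_m-h_{m_0})\ge0 .
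$$

**Step 4: Removing $\beta$.** Add $\beta v$ to both losses and replace $\lambda$ by $\lambda-\beta$. This subtracts $\beta$ from $s^-$, $s^+$ and $\lambda$. When $G=\ln$, all three exponents are unchanged. ∎

### D.2 Proof of Theorem 6

We use a large deviation form of the Neyman–Pearson lemma, and include its proof.

**Lemma 12.** *Let $R_0\ne R_1$ be strictly positive probability vectors, and let $J=J(R_0,R_1)$. For every $f$ and $\lambda$,*
$$
I(R_0,f,\lambda)\le J\qquad\text{or}\qquad I(R_1,-f,-\lambda)\le\theta J .
$$
*Both hold with equality when $f=L$ and $\lambda=\psi'(u_*)$.*

*Proof.* The equalities follow from $R_1e^{-vL}=R_0e^{(1-v)L}$. The two suprema are attained at $u_*$ and $1-u_*$.

Define the finite measure $Q$ by
$$
Q(w)=G'(R_0e^{u_*L})\,e^{u_*L(w)}R_0(w),
$$
so that $QL=\psi'(u_*)$. The maps $h\mapsto G(R_0e^h)$ and $h\mapsto G(R_1e^h)$ are convex. They have gradient $Q$ at $u_*L$ and at $(u_*-1)L$, respectively. Their tangent planes give, for every $h$,
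$$
G(R_0e^h)\ge Qh-J,\qquad G(R_1e^h)\ge Qh-\theta J .
$$
If $Qf\ge\lambda$, the first bound with $h=uf$ gives $I(R_0,f,\lambda)\le J$. If $Qf\le\lambda$, the second with $h=-uf$ gives $I(R_1,-f,-\lambda)\le\theta J$. ∎

*Part (a).* Let $R_0=(\omega,1-\omega)$ and $R_1=(q,1-q)$ be the laws of $y$ under $P_0$ and $P_1$. Take $L,\psi,u_*,J,Q$ for this pair. With affine losses, $s^-=s^+$ depends only on $y$. Lemma 12 therefore gives $c_{\rm lin}\ge1/(\nu J)$.

Since $1-\omega>p$, we can choose $\alpha$ with
$$
Q(1)\frac{p\pi_0}{1-\omega}<\alpha<Q(1)\pi_0 .
$$
Consider the decoder
$$
\ell_y(v)=-L(y)v+\zeta\,1\{y=1\}(1-v)_+,\qquad \lambda=\psi'(u_*)+\zeta\alpha .
$$
Evaluate the expressions defining $E_{\rm fp}$ and $E_{\rm fn}$ at $u_*$ and $1-u_*$, respectively. As $\zeta\downarrow0$,
$$
E_{\rm fp}\ge J+\zeta u_*\Big(\alpha-Q(1)\frac{p\pi_0}{1-\omega}\Big)+o(\zeta),
$$
$$
E_{\rm fn}\ge\theta J+\zeta(1-u_*)\big(Q(1)\pi_0-\alpha\big)+o(\zeta).
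$$
For small $\zeta>0$ we thus have $E_{\rm fp}>J$ and $E_{\rm fn}>\theta J$. We also have $P_1s^-=R_1L=\psi'(1)>\lambda$, so $s^-$ is admissible and $E_{\rm bulk}\ge E_{\rm fp}$. It follows that $c^*<1/(\nu J)\le c_{\rm lin}$.

*Part (b).* By Theorem 5 it suffices to consider the decoders (5). Let $f=(-\gamma,\ \zeta+\beta,\ \beta)$, and let $R_0,R_1$ be the vectors in the statement. The law of $s^-$ under $P_0$ is that of $f$ under $R_0$. The law of $s^+$ under $P_1$ is that of $f$ under $R_1$. Lemma 12 now gives $c^*\ge1/(\nu J)$.

For $\mathrm{LP}(\gamma_*,\lambda_*)$, the pair $(f,\lambda)$ is a positive multiple of $(L,\psi'(u_*))$. Hence $E_{\rm fp}=J$ and $E_{\rm fn}=\theta J$. If also $E_{\rm bulk}\ge(1-\theta)J$, then $c^*=1/(\nu J)$. ∎
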